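# A short proof that the pressure form defines a distance on Misiurewicz components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi and He proved that a Weil–Petersson type form defines a distance on bounded $\Lambda$-hyperbolic components of Misiurewicz families of polynomials. We give a short proof of this theorem, including the analyticity of pressure and dimension on which it rests. The proof needs no tower or inducing scheme, no study of the null vectors of the form, and no external rigidity theorem.

## 1. Introduction

### 1.1 The theorem

Let $(f_\lambda)_{\lambda\in\Omega}$ be a stable holomorphic family of rational maps of degree $D\ge2$. Here $\Omega$ is a connected complex manifold or orbifold, and, as in [BH25], we work in local charts. Assume:

**(M)** Every critical point of every $f_\lambda$ lies in an attracting basin or is preperiodic to a repelling cycle.

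Let $\delta(\lambda)$ be the Hausdorff dimension of the Julia set $J_\lambda$. We assume that $J_\lambda$ is not the sphere, since otherwise $\delta\equiv2$.

Fix any parameter, call it $0$, and write $f=f_0$, $J=J_0$. Let $B$ be a chart ball about $0$, which we shrink freely. Choose a coordinate in which the sets $J_\lambda$, $\lambda\in B$, lie in a fixed disc of $\mathbb C$. Stability gives conjugacies $h_\lambda\colon J\to J_\lambda$ that are holomorphic in $\lambda$ and uniformly Hölder [MSS].

For an $f$-invariant probability $\mu$ on $J$, let $H(\mu)$ be its entropy and put
$$\chi_\lambda(\mu)=\int\log|f_\lambda'\circ h_\lambda|\,d\mu .$$
For $a\in B$, let $\nu_a$ be the equilibrium state, that is, the measure maximizing $H-\delta(a)\chi_a$. Following [HN, BH25], define
$$G_a(b)=\delta(b)\chi_b(\nu_a),\qquad \|v\|_G^2=\frac{d^2}{ds^2}\Big|_{s=0}G_a(a+sv)\quad(v\in T_a\Omega).$$
Let $d_G$ be the infimum of $\int\|\gamma'\|_G$ over $C^1$ paths joining two points.

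Let $A$ be the union of the forward orbits of the critical values in $J$. It is finite by (M). For $z\in J\setminus A$, the joint pressure is
$$P(t_1,\lambda_1,t_2,\lambda_2)=\limsup_{n\to\infty}\frac1n\log\sum_{f^ny=z}\ \prod_{j=1,2}|(f^n_{\lambda_j})'(h_{\lambda_j}y)|^{-t_j}.$$

**Theorem.** *Assume (M).*

**(a)** *Near every point $(t_1,0,t_2,0)$ with $t_1+t_2>0$, the function $P$ is independent of $z$ and real-analytic. The dimension $\delta$ is real-analytic on $\Omega$. The form $\|\cdot\|_G^2$ is real-analytic and positive semi-definite.*

**(b)** *Suppose also that the $f_\lambda$ are polynomials with bounded critical orbits, and that each affine conjugacy class occurs for only finitely many $\lambda$. Then $d_G$ is a distance, and it induces the topology of $\Omega$.*

This contains Theorems 1.1, 1.2 and 3.1 of [BH25]. Indeed, (M) is the hypothesis on a $\Lambda$-hyperbolic component of a Misiurewicz family, as stated in the abstract of that paper and used in its proofs. On a bounded component in $\mathrm{poly}^{cm}_D$ all critical orbits are bounded, and a polynomial has only finitely many critical markings.

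### 1.2 Previous work

Analyticity of $\delta$ is due to Ruelle [R] for hyperbolic maps. In the present setting it is due to Skorulski and Urbański [SkU], who use nice sets and infinite conformal iterated function systems. The form originates with McMullen [Mc08] and with He and Nie [HN].

The only earlier proof of (b) that I know is that of Bianchi and He [BH25]. It has three main parts.

1. Analyticity of $P$ is proved on a holomorphic family of Makarov–Smirnov towers [MS03].
2. Nonconstant paths are shown to have positive length. This uses a description of the null vectors, equidistribution of multipliers, and the rigidity theorem of Ji and Xie [JX].
3. An induction from [BH24], based on analyticity of the form, passes from positive lengths to a positive infimum.

The recent paper [BH26] on Hénon maps follows the same scheme for the last two parts.

### 1.3 What is new

The contribution is the proof, which rests on three simplifications.

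- **A finite alphabet.** An explicit coboundary turns $|f_\lambda'|^{-1}$ into a Hölder function on the full $D$-shift. This function may vanish, but Perron–Frobenius theory still applies. All critical relations are treated at once (§§2–3).
- **One inequality.** The variational inequality shows that $K(a,b)=G_a(b)-G_a(a)$ satisfies $|\partial_aK\cdot v|\le C\|v\|_G$. This bounds the lengths of all paths from below simultaneously (§4).
- **Elementary rigidity.** The function $K(\cdot,0)$ has finitely many zeros, because a bounded affine variety is finite (§5).

Several ideas are borrowed. The coding is a geometric coding tree [P85, Kam]. The coboundary imitates the Douady–Hubbard orbifold metric; to my knowledge, its use in transfer operators for a single polynomial goes back to Makarov and Smirnov [MS96]. Complexifying the parameter is standard [SuU]. The inequality in §4 is a version of the Cramér–Rao inequality. The algebraic study of isospectral sets comes from [Mc87, JX].

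### 1.4 Quoted results

Besides textbook complex analysis and ergodic theory, we use the following. The first two facts concern a single map satisfying (M).

**(F1)** [Mi, §19, Theorem 19.6] The Fatou set is a union of attracting basins, and there are no indifferent cycles. Near $J$, the map $f$ uniformly expands a conformal metric that is smooth except at finitely many postcritical points, where it blows up.

**(F2)** [P99, PRS, Mc00] For $t\ge0$, the convex function $p(t)=\sup_\mu(H(\mu)-t\chi_0(\mu))$ equals $\limsup\frac1n\log\sum_{f^ny=z}|(f^n)'(y)|^{-t}$ for all $z$ outside a set of Hausdorff dimension zero. We have $p(0)=\log D$, and the first zero of $p$ is $\dim_HJ$.

**(F3)** [Hen] Let $L$ be a bounded operator on the $\alpha$-Hölder functions on a compact metric space. If $\|L^nu\|\le r_n\|u\|+C_n\|u\|_\infty$ for all $n$ and $u$, then the essential spectral radius of $L$ is at most $\liminf r_n^{1/n}$.

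**(F4)** [Kat, VII.1.3] In a holomorphic family of bounded operators, an isolated algebraically simple eigenvalue continues holomorphically. Its continuation is the only nearby point of the spectrum.

## 2. A Hölder weight on the full shift

Let $\sigma$ be the shift on $\Sigma=\{1,\dots,D\}^{\mathbb N}$. Put $d(x,y)=2^{-k}$, where $k$ is the length of the common initial word. Let $C^\alpha$ be the space of $\alpha$-Hölder functions on $\Sigma$, with norm $\|u\|_\infty+[u]_\alpha$.

**Lemma 1.** *There is a Hölder surjection $\pi\colon\Sigma\to J$ such that, for each $x$, the points $\pi(1x),\dots,\pi(Dx)$ are the $f$-preimages of $\pi(x)$, listed with multiplicity.*

*Proof.* The closure $X$ of the postcritical set is countable and contains the attracting cycles. Join a point $z_0\notin X$ to its $D$ preimages by smooth paths $\gamma_1,\dots,\gamma_D$ avoiding $X$. Put $z_0(x)=z_0$. Let $z_n(x)$ be the endpoint of the lift of $\gamma_{x_n}$ under $f^{n-1}$ that starts at $z_{n-1}(x)$. By induction, $f(z_n(x))=z_{n-1}(\sigma x)$, and $x_1\dots x_n\mapsto z_n(x)$ is a bijection onto $f^{-n}(z_0)$.

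Compact subsets of the Fatou set converge uniformly to the attracting cycles, so the lifts approach $J$ uniformly. By (F1) their lengths decay exponentially. Hence $z_n$ converges uniformly to a Hölder map $\pi\colon\Sigma\to J$, and the statement about preimages passes to the limit. The image is compact and backward invariant, so it is $J$. ∎

We regard functions on $J$ as functions on $\Sigma$ through $\pi$.

For $z\in J$, write $d_z=\deg_zf$ and
$$N(z)=\max\{\deg_yf^n:\ n\ge0,\ f^ny=z\}.$$
This is finite, because an orbit in $J$ meets each critical point at most once. Clearly
$$N(fz)\ge d_zN(z),\qquad N(z)>1\iff z\in A.\tag{1}$$
Define
$$\rho_\lambda(z)=\prod_{q\in A}|h_\lambda z-h_\lambda q|^{1-1/N(q)},\qquad W_\lambda(z)=\frac{\rho_\lambda(fz)}{\rho_\lambda(z)\,|f_\lambda'(h_\lambda z)|}.\tag{2}$$
At first $W_\lambda$ is defined only off the finite set $f^{-1}A$, which contains $A$ and the critical points in $J$.

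The conjugacy $h_\lambda$ preserves local degrees, since Julia sets are perfect and completely invariant. So at $h_\lambda y$ the function $f_\lambda-h_\lambda(fy)$ vanishes to order $d_y$, and $f'_\lambda$ vanishes to order $d_y-1$. Factoring out these zeros gives
$$W_\lambda(z)=e^{U(\lambda,h_\lambda z)}\prod_{y\in f^{-1}A}|h_\lambda z-h_\lambda y|^{\beta(y)},$$
where $U$ is pluriharmonic near $\{(\lambda,\zeta):\zeta\in J_\lambda\}$ and, by (1),
$$\beta(y)=d_y\Big(1-\frac1{N(fy)}\Big)-\Big(1-\frac1{N(y)}\Big)-(d_y-1)=\frac1{N(y)}-\frac{d_y}{N(fy)}\ge0 .$$
Thus $W_\lambda$ extends continuously to $J$. It vanishes exactly where the first inequality in (1) is strict. After shrinking $B$, both families $V_\lambda=\rho_\lambda$ and $V_\lambda=W_\lambda$ have the following property.

**(∗)** The functions $V_\lambda\ge0$ are uniformly bounded in some $C^\alpha$. For each $x$, the function $\lambda\mapsto\log V_\lambda(x)$ is pluriharmonic or identically $-\infty$.

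A *weight* is a Hölder function $w\ge0$ on $\Sigma$ with the same zeros as $W_0$. Put
$$L_wu(x)=\sum_{i=1}^Dw(ix)u(ix),\qquad r(w)=\lim_n\|L_w^n1\|_\infty^{1/n}.$$

**Lemma 2.** *Let $w\in C^\alpha$ be a weight, and write $L=L_w$, $r=r(w)$.*

1. *If $u\ge0$ is continuous and not identically zero, then $L^nu>0$ everywhere for some $n\geq 1$.*
2. *The number $r$ is positive and is an isolated, algebraically simple eigenvalue of $L$ on $C^\alpha$. It has an eigenfunction $e>0$, and $L^*m=rm$ for a probability $m$ of full support.*

*Proof.* (1) Given $x$, choose $y$ and $n$ attaining the maximum that defines $N(\pi x)$. We may take $n\le n_0$ with $n_0$ independent of $x$, since $n=0$ works off $A$. Iterating (1) gives
$$N(\pi x)\ge N(y)\deg_yf^n=N(y)N(\pi x).$$
Hence $N(y)=1$ and equality holds at every step. So $y\notin A$, and $W_0>0$ at $y,\dots,f^{n-1}y$. Also $W_0>0$ at all iterated preimages of $y$, since these lie outside $f^{-1}A$.

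By Lemma 1 there is $x'\in\sigma^{-n}x$ with $\pi x'=y$. For every word $I$, the weight is then positive at each step from $Ix'$ to $x$. If $u>0$ on a cylinder of length $k$, it follows that $L^{k+n_0}u>0$.

(2) By part 1, $L1>0$. The Schauder–Tychonoff theorem, applied to $m\mapsto L^*m/m(L1)$, gives a probability with $L^*m=r'm$ and $0<r'\le r$. By part 1 it has full support.

The $D^n$ inverse branches of $\sigma^n$ contract by $2^{-n}$, and products of Hölder functions are Hölder. Therefore
$$[L^nu]_\alpha\le2^{-n\alpha}\|L^n1\|_\infty[u]_\alpha+C_n\|u\|_\infty ,$$
and we need no control of $C_n$. By (F3) the essential spectral radius is at most $2^{-\alpha}r$. The spectral radius is at least $r$, so there is an eigenfunction $u$ whose eigenvalue has modulus at least $r$.

Then $e=|u|$ satisfies $Le\ge re$. Integrating against $m$ gives $r'=r$ and $Le=re$. By part 1, $e>0$. The eigenvalue $r$ is isolated because it exceeds the essential spectral radius.

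If $u$ is any real eigenfunction for $r$, then $u-\min(u/e)\,e$ is nonnegative, lies in the same eigenspace, and has a zero. By part 1 it vanishes identically. Finally, $(L-r)u=e$ has no solution, since the left side has $m$-integral zero. ∎

We write $\hat w=we/(r\,e\circ\sigma)$ for the normalized weight. It satisfies $\sum_i\hat w(ix)=1$.

## 3. Analyticity of pressure and dimension

**Lemma 3.** *Assume (∗) and $t_1^0+t_2^0>0$. Set $V_{\lambda_1}^{t_1}V_{\lambda_2}^{t_2}=0$ where $V_0=0$. Near $(t_1^0,0,t_2^0,0)$, this product is a real-analytic function of $(t_1,\lambda_1,t_2,\lambda_2)$ with values in some $C^{\alpha'}$.*

*Proof.* Rescale so that $B$ is the unit ball and $V_\lambda<1$. Where $V_0(x)>0$, write $-\log V_\lambda(x)=\operatorname{Re}\Phi_x(\lambda)$, with $\Phi_x$ holomorphic and $\Phi_x(0)$ real. Since $\operatorname{Re}\Phi_x>0$, the Schwarz lemma gives
$$|\Phi_x(\lambda)-\Phi_x(0)|\le\frac{2|\lambda|}{1-|\lambda|}\,\Phi_x(0).\tag{3}$$
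For complex $t_j,\lambda_j,\lambda_j'$, put
$$\omega(x)=\exp\Big(-\sum_{j=1,2}\frac{t_j}2\Big(\Phi_x(\lambda_j)+\overline{\Phi_x(\overline{\lambda_j'})}\Big)\Big),$$
and put $\omega(x)=0$ where $V_0(x)=0$. This is holomorphic in the parameters. It equals our product when $t_j$ is real and $\lambda_j'=\overline{\lambda_j}$. By (3), on a small complex neighbourhood of the base point we have $|\omega|\le V_0^\tau$, where $\tau=(t_1^0+t_2^0)/2$.

We now bound $\omega$ in a Hölder norm. Let $\varepsilon=d(x,y)^\alpha$.

- Suppose that $V_0(x)$ or $V_0(y)$ is at most $\varepsilon^{1/2}$. Then both are $O(\varepsilon^{1/2})$, so $\omega(x)-\omega(y)=O(\varepsilon^{\tau/2})$.
- Otherwise, for $|\lambda|\le1/5$, (3) gives $V_\lambda\ge V_0^{3/2}\ge\varepsilon^{3/4}$ at both points. Hence $\operatorname{Re}(\Phi_x-\Phi_y)=O(\varepsilon^{1/4})$ on this ball. The Borel–Carathéodory inequality gives $\Phi_x-\Phi_y=O(\varepsilon^{1/4})$ for $|\lambda|\le1/10$. Since $\exp$ is 1-Lipschitz on the left half-plane, $\omega(x)-\omega(y)=O(\varepsilon^{1/4})$.

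So $\omega$ is uniformly bounded in $C^{\alpha'}$, with $\alpha'=\alpha\min(\tau/2,1/4)$. Cauchy's estimates for $\omega(x)$ and for $(\omega(x)-\omega(y))/d(x,y)^{\alpha'}$ show that its Taylor series converges in $C^{\alpha'}$. ∎

**Analyticity of $P$.** Apply Lemma 3 to $w=W_{\lambda_1}^{t_1}W_{\lambda_2}^{t_2}$ and to $u=\rho_{\lambda_1}^{t_1}\rho_{\lambda_2}^{t_2}$. If $\pi x=z\notin A$, then (2) telescopes to give
$$L_w^nu(x)=u(x)\sum_{f^ny=z}\ \prod_{j=1,2}|(f^n_{\lambda_j})'(h_{\lambda_j}y)|^{-t_j}.$$
By Lemma 2, $u\le Ce$ and $L_w^ku\ge e/C$ for some $k$ and $C$. So the left side is comparable to $r(w)^n$, and
$$P(t_1,\lambda_1,t_2,\lambda_2)=\log r(w).\tag{4}$$
For any other weight $w'$,
$$\min(L_{w'}e/e)\le r(w')\le\max(L_{w'}e/e).$$
Thus $r$ is continuous at $w$, and it coincides locally with the eigenvalue continued in (F4). Since $w\mapsto L_w$ is bounded and linear, $P$ is real-analytic.

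**Analyticity of $\delta$.** By (4), $P(t,\lambda,0,\lambda)$ does not depend on $z$. As $\dim_HJ_\lambda>0$, it is the function $p(t)$ of (F2) for $f_\lambda$. That function is convex and positive at $t=0$, so its derivative at its first zero is negative. The implicit function theorem at $(\delta(0),0)$ gives an analytic zero $t(\lambda)$ at which the $t$-derivative is negative. By convexity it is the first zero, so $t(\lambda)=\delta(\lambda)$.

## 4. One inequality

We need only the easy half of the variational principle.

**Lemma 4.** *Let $\mu$ be an invariant probability on $J$ with $\mu(A)=0$. Then $\int\log W_\lambda\,d\mu=-\chi_\lambda(\mu)$, and this number is finite. For parameters as in (4),*
$$P(t_1,\lambda_1,t_2,\lambda_2)\ge H(\mu)-t_1\chi_{\lambda_1}(\mu)-t_2\chi_{\lambda_2}(\mu).$$

*Proof.* Almost everywhere,
$$\log W_\lambda+\log|f_\lambda'\circ h_\lambda|=\log\rho_\lambda\circ f-\log\rho_\lambda .$$
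Both terms on the left are bounded above, so Birkhoff's theorem applies to their sum. The Birkhoff averages of the right side tend to $0$ in measure. Hence the sum has integral $0$, and both terms are integrable.

Lift $\mu$ to a $\sigma$-invariant probability $\tilde\mu$, by taking a limit of averages of any lift. Let $\theta(x)$ be the conditional probability of the first symbol of $x$ given $\sigma x$. Then $H(\mu)\le H(\tilde\mu)=-\int\log\theta\,d\tilde\mu$. With $w$ as in (4),
$$H(\mu)+\int\log w\,d\mu-\log r(w)\le\int\log\frac{\hat w}{\theta}\,d\tilde\mu\le\int\Big(\frac{\hat w}{\theta}-1\Big)d\tilde\mu\le0.\qquad∎$$

By (F2), the affine functional $H-\delta(a)\chi_a$ has supremum $0$. It is negative on the cycles in $A$, since they are repelling. Hence
$$\nu_a(A)=0,\qquad H(\nu_a)=G_a(a).\tag{5}$$

*Remark.* The existence of $\nu_a$ is presupposed by the definition of $G$, but it too needs no tower. Entropy is upper semicontinuous [L], so the affine functional $H(\mu)+\delta(a)\int\log W_a\,d\mu$ attains its maximum. It agrees with $H-\delta(a)\chi_a$ when $\mu(A)=0$. On a cycle in $A$ it equals $-\delta(a)\chi_a/N<0$, by (2). So its maximum is $0$, and any maximizer is an equilibrium state. We never use uniqueness.

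Put
$$K(a,b)=G_a(b)-G_a(a),\qquad Q(t;\lambda,b)=P\big((1-t)\delta(\lambda),\lambda,\,t\delta(b),b\big).$$
By §3 and compactness, we may shrink $B$ so that $Q$ is analytic, and given by (4), near $[-1,1]\times\overline B\times\overline B$. Note that $Q(0;\lambda,b)=0$.

Fix $\lambda,b\in B$. Lemma 4 for $\mu=\nu_a$, together with (5), says that
$$\boxed{F(a,t):=Q(t;\lambda,b)+(1-t)K(a,\lambda)+tK(a,b)\ \ge\ 0}\tag{6}$$
for all $a\in B$ and $|t|\le1$. Equality holds at $(a,t)=(\lambda,0)$.

**Proposition 5.**

1. *$K$ is nonnegative and real-analytic on $B\times B$.*
2. *There is $C>0$ such that $|\partial_1K(\lambda,b)\,v|\le C\|v\|_G$ for all $\lambda,b\in B$ and $v\in T_\lambda B$. Here $\partial_1$ is the real derivative in the first variable.*
3. *If $K(\lambda,b)=0$ and $z=f^nz\in J\setminus A$, then*
$$|(f_\lambda^n)'(h_\lambda z)|^{\delta(\lambda)}=|(f_b^n)'(h_bz)|^{\delta(b)}.$$

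*Proof.* (1) Setting $t=0$ in (6) gives $K\ge0$. Since $F(\lambda,\cdot)$ has a minimum at $t=0$, we get $K(\lambda,b)=-\partial_tQ(0;\lambda,b)$, which is analytic.

(2) The function $K\ge0$ vanishes on the diagonal. So its differential at $(\lambda,\lambda)$ is zero, and its Hessian there is positive semi-definite with $(v,v)$ in its kernel. This Hessian therefore takes the same value on $(v,0)$ as on $(0,v)$, namely $\|v\|_G^2$.

It follows that the Hessian of $(s,t)\mapsto F(\lambda+sv,t)$ at its minimum $(0,0)$ is
$$\begin{pmatrix}\|v\|_G^2&\partial_1K(\lambda,b)v\\ \partial_1K(\lambda,b)v&\partial_t^2Q(0;\lambda,b)\end{pmatrix}.$$
Its determinant is nonnegative and $\partial_t^2Q$ is bounded, which proves the claim.

(3) The weights $w=W_\lambda^{\delta(\lambda)}$ and $w'=W_b^{\delta(b)}$ have $r(w)=r(w')=1$. Let $e,e'$ be their eigenfunctions and put $u=\sqrt{ee'}$. Let $L,r,m$ be the objects of Lemma 2 for the weight $\sqrt{ww'}$. Then $\log r=F(\lambda,\frac12)\ge0$. Expanding the square gives
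$$u(x)\sum_i\Big(\sqrt{\hat w(ix)}-\sqrt{\hat w'(ix)}\Big)^2=2\big(u(x)-Lu(x)\big).$$
The right side has $m$-integral $2(1-r)m(u)\le0$. Since $m$ has full support, $\hat w=\hat w'$.

Take $x$ with $\pi x=z$. The weights are positive along its orbit. Since $\hat w=\hat w'$, the products $\prod_{j<kn}(w/w')(\sigma^jx)$ telescope, and so stay bounded away from $0$ and $\infty$ as $k\to\infty$. By (2) they are the $k$-th powers of
$$|(f_b^n)'(h_bz)|^{\delta(b)}\big/|(f_\lambda^n)'(h_\lambda z)|^{\delta(\lambda)}.$$
So this ratio is $1$. ∎

Part 1 shows that $\|\cdot\|_G^2$ is real-analytic and positive semi-definite. This completes the proof of Theorem (a).

## 5. The distance

For a polynomial $g$ of degree $D$, put
$$S_n(g)=\frac1n\sum\log|(g^n)'(z)|.$$
The sum runs, with multiplicity, over the roots of $g^n(z)=z$ whose multiplier is nonzero. Let $\Gamma_g(z)=\lim D^{-n}\log^+|g^nz|$ be the escape rate. It is nonnegative, and it vanishes exactly when the orbit of $z$ is bounded.

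The next lemma is an elementary form of Przytycki's formula for the Lyapunov exponent [P85].

**Lemma 6.** *Along a set of integers $n$ of density one,*
$$D^{-n}S_n(g)\longrightarrow\log D+\sum_{g'(c)=0}\Gamma_g(c),$$
*where critical points are counted with multiplicity.*

*Proof.* Conjugate $g$ to be monic. Let $E\subset\mathbb C$ be the finite union of its superattracting cycles, and put
$$R_n(z)=\frac{g^n(z)-z}{\prod_{q\in E,\ g^nq=q}(z-q)} .$$
We have removed simple roots, and the remaining roots are those in the sum $S_n(g)$. The map $g$ permutes them and preserves their multiplicities. The chain rule and $g'(z)=D\prod_c(z-c)$ give
$$S_n(g)=\sum_{R_n(z)=0}\log|g'(z)|=(D^n-O(1))\log D+\sum_c\log|R_n(c)|.$$

If $c$ is periodic, then $R_n(c)$ takes finitely many values, all nonzero, and $\Gamma_g(c)=0$.

If $c$ is not periodic, then $\log|R_n(c)|=\log|g^nc-c|+O(1)$. Let $T=\{n:|g^nc-c|<1/n\}$. If, for some $k\ge1$, both $n$ and $n+k$ belonged to $T$ for infinitely many $n$, continuity would give $g^kc=c$. So $T$ is finite or its gaps tend to infinity, and it has density zero. Outside $T$ we have $D^{-n}\log|g^nc-c|\to\Gamma_g(c)$. ∎

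**Lemma 7.** *Under the hypotheses of Theorem (b), $K(\lambda,0)=0$ for only finitely many $\lambda\in B$.*

*Proof.* Let $Y_n$ be the set of fixed points of $f^n$ in $J\setminus A$. There are no indifferent cycles, and only finitely many cycles are attracting or lie in $A$. So $|Y_n|=D^n-O(1)$ and, for each $\lambda$,
$$S_n(f_\lambda)=\frac1n\sum_{z\in Y_n}\log|(f_\lambda^n)'(h_\lambda z)|+O(1).$$
Suppose $K(\lambda,0)=0$. Proposition 5(3) gives $\delta(\lambda)S_n(f_\lambda)=\delta(0)S_n(f)+O(1)$. All critical orbits are bounded, so Lemma 6 gives $\delta(\lambda)=\delta(0)$. Therefore
$$|(f_\lambda^n)'(h_\lambda z)|=|(f^n)'(z)|\qquad(z\in Y_n,\ n\ge1).\tag{7}$$

Let $Z\subset\mathbb C^{2D-2}$ be the set of pairs $(g_1,g_2)$ of monic centred polynomials of degree $D$ with the following property. For every $n$, the roots of $g_j^n(z)=z$ can be listed with multiplicity as $z_{j,1},\dots,z_{j,D^n}$, for $j=1,2$, so that the products
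$$(g_1^n)'(z_{1,i})\,(g_2^n)'(z_{2,i}),\qquad 1\le i\le|Y_n|,$$
are the numbers $|(f^n)'(z)|^2$, $z\in Y_n$.

Suppose $\lambda$ satisfies (7), and let $g$ be a monic centred conjugate of $f_\lambda$. Then $(g,\bar g)\in Z$, where $\bar g$ has the complex conjugate coefficients. So it suffices to show that $Z$ is finite.

*The set $Z$ is algebraic.* For each $n$, pairs with ordered lists of roots form a variety that is finite over $\mathbb C^{2D-2}$. Our conditions are polynomial equations on this variety, and finite maps send algebraic sets to algebraic sets. The set $Z$ is the intersection of these images over all $n$.

*The set $Z$ is bounded.* Let $(g_1,g_2)\in Z$. Each of the $O(1)$ unmatched roots contributes to $S_n(g_j)$ at most the maximum of $\log^+|g_j'|$ on the filled Julia set. Hence
$$S_n(g_1)+S_n(g_2)\le2S_n(f)+O(1).$$
By Lemma 6, all critical points of $g_1$ and $g_2$ have escape rate zero. The inverse Böttcher map $\zeta+O(1/\zeta)$ of $g_j$ is then univalent on $|\zeta|>1$. By Koebe's theorem the filled Julia set lies in $|z|\le2$. This bounds the roots of $g_j(z)-z$, and hence its coefficients.

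A bounded algebraic subset of $\mathbb C^{2D-2}$ is finite. ∎

**Proof of Theorem (b).** The form is continuous and $\Omega$ is connected, so $d_G$ is a finite, continuous pseudo-distance.

Take any point of $\Omega$ as the centre $0$ of the chart $B$. By Proposition 5(1) and Lemma 7, for every small $\varepsilon>0$,
$$\kappa_\varepsilon:=\min_{|\lambda|=\varepsilon}K(\lambda,0)>0 .$$
Let $\gamma$ be a $C^1$ path starting at $0$ that leaves the ball $|\lambda|<\varepsilon$. Let $s$ be the first time it reaches the boundary. By Proposition 5(2),
$$\kappa_\varepsilon\le K(\gamma(s),0)-K(0,0)\le C\int_0^s\|\gamma'(t)\|_G\,dt .$$
So every point of $\Omega$ outside this ball is at $d_G$-distance at least $\kappa_\varepsilon/C$ from $0$. Since $\varepsilon$ is arbitrarily small, $d_G$ separates points and induces the topology of $\Omega$. ∎
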